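\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\widehat T}
\newcommand{\U}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\tm}{\widetilde m}
\newcommand{\tP}{\widetilde P}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\re}{\operatorname{Re}}
\newenvironment{stat}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\begin{document}
\title[A sharp roof condition for local limits]
{A sharp roof condition for local limit theorems over suspended semiflows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a uniform, conditional local limit theorem for cocycles over
suspensions of Gibbs-Markov and AFU maps, in every dimension and for every
stable index. No independence and no joint limit law are required of the roof
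and the displacement. The roof is integrable and satisfies one explicit
condition on its distribution. This condition is also necessary, already for
Krickeberg mixing, for a class of displacements which includes the bounded ones
and those independent of the roof.
\end{abstract}
\maketitle

\section*{\S0 Introduction}

\subsection*{Skew products over suspensions}
Let $(X,m,T)$ be an ergodic, probability preserving transformation, and write
$f_n:=\sum_{i<n}f\circ T^i$. Let $\G$ be a closed subgroup of $\R^\kappa$ which
spans $\R^\kappa$. Its Haar measure $m_\G$ is normalized so that large balls
have asymptotically their Lebesgue measure. Throughout, $|\cdot|$ is the maximum
norm.

Consider a {\it roof} $r:X\to(0,\infty)$ with $\la:=1/\E r>0$ and a
{\it displacement} $\vp:X\to\G$. Put $\Psi:=(r,\vp)$. The associated skew product
semiflow acts on $Z:=\{(x,y,z)\in X\times\R\times\G:0\le y<r(x)\}$ by
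\[
\Phi_t(x,y,z):=(T^nx,\ y+t-r_n(x),\ z+\vp_n(x)),\qquad r_n(x)\le y+t<r_{n+1}(x).
\]
It preserves the restriction to $Z$ of $\mu:=\la\,m\times\mathrm{Leb}\times m_\G$.

\subsection*{Local limit theorems}
Suppose that $b(n)^{-1}(\vp_n-r_nc_n)$ converges in law to a random vector $\cS$
with density $f_\cS$, for some matrices $b(t)$ and vectors
$c_t=c_{\lfloor t\rfloor}$. Set
\[
\beta(t):=\det b(t),\qquad g_t(z):=f_\cS\big(b(\la t)^{-1}(z-tc_{\la t})\big).
\]
The basic example is $c_n=0$, $b(t)=t^{1/p}\,\mathrm{Id}$, $\beta(t)=t^{\kappa/p}$.

For functions of $(x,y,z)$, we write $A_t\approx B_t$ if for every $M>0$
\[
\sup_{0\le y\le M,\ z\in\G}\|(A_t-B_t)(\cdot,y,z)\|_{L^\infty(m)}
\xrightarrow[t\to\infty]{}0 .
\]
The {\it uniform conditional local limit theorem} is the assertion that
\[
\beta(\la t)\,\widehat\Phi_tF\approx g_t\,\mu(F)\quad\text{on }Z
\tag{\tt Con-LLT}
\]
for all test functions $F$ (see \S1) vanishing off $Z$. A hat on a transformation
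denotes its transfer operator. Integration gives the integrated, or mixing, local
limit theorem. When $c_n=0$, it gives in particular {\it Krickeberg mixing}:
\[
\beta(\la t)\,\mu(B\cap\Phi_t^{-1}B')\to f_\cS(0)\mu(B)\mu(B')
\tag{\tt Krick}
\]
for $B,B'\subset Z$ whose indicators are test functions.

\subsection*{Earlier work}
Aaronson and Terhesiu \cite[Theorem 1]{AT} treat bounded roofs and aperiodic
$\Psi$. They obtain a conditional theorem when $\E|\vp|^4<\infty$. For other
square integrable displacements, and for symmetric stable limits, they obtain the
integrated theorem, assuming that $r_n$ and $\vp_n$ are weakly independent.
Integrated Gaussian theorems for hyperbolic flows are due to Dolgopyat and
N\'andori \cite{DN}, and for the infinite horizon Lorentz flow to P\`ene and
Terhesiu \cite{PT}.

The closest work is that of Melbourne, P\`ene and Terhesiu \cite{MPT}. For
Gibbs-Markov semiflows they assume that $\Psi$ is aperiodic, jointly regularly
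varying with index $p\in(1,2]$, and jointly nondegenerate. They prove the
integrated theorem for $\kappa<p^2$. For $\kappa\ge p^2$ they need an additional
hypothesis on orbits with few returns to the base.

For independent steps, the problem is that of the Green function of the random
walk $\Psi_n$. Sufficient conditions are given by Stam \cite{St} and Berger
\cite[\S3]{Be}, and for Markov chains by Guibourg and Herv\'e \cite{GH}.

\subsection*{What's new}
Theorem 1 gives a condition on the law of $r$ which implies ({\tt Con-LLT}), and
shows that no weaker condition on that law will do. In particular:
\begin{itemize}
\item For bounded roofs, the conditional theorem holds in all the cases of
\cite[Theorem 1]{AT}. Weak independence, the fourth moment and symmetry are all
unnecessary, and non-arithmeticity replaces aperiodicity.
\item Under the regularity assumed in \cite{AT}, {\it every} integrable roof is
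allowed when $\kappa<p$, and also in the classical planar Gaussian case.
\item For the semiflows of \cite{MPT} with $\kappa<p^2$, the theorem becomes
conditional and uniform, and needs no joint limit law. For roofs with regular
tails it extends to $\kappa<p(p+1)$, and this threshold is exact.
\end{itemize}
Theorem 2 shows that, without any such condition, the orbits making at least
$\delta t$ returns always contribute exactly the expected limit.

Our criterion is a finite mean, multidimensional counterpart of that of Caravenna
and Doney \cite{CD} for the strong renewal theorem. We do not claim that it is
necessary for every joint law of $(r,\vp)$, and we do not treat invertible flows.

\section*{\S1 Background}

\subsection*{Base systems}
We work with a mixing, probability preserving system $(X,m,T)$ and a countable
partition $\alpha$, of one of the following kinds.
\begin{itemize}
\item A {\it Gibbs-Markov} ({\tt G-M}) map \cite{AD}. The partition is Markov,
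$\inf_am(Ta)>0$, and the logarithms of the Jacobians of the inverse branches are
uniformly Lipschitz for the metric $\theta^{s(x,x')}$, where $s$ is the
separation time. Here $D_a$ denotes the Lipschitz constant of $\Psi|_a$.
\item An {\tt AFU} map \cite{Zw,ADSZ}. This is a piecewise $C^2$ interval map
with $T''/(T')^2$ bounded, finitely many branch images and $\inf|T'|>1$. The
density of $m$ has bounded variation and is bounded below. Here $D_a$ is the
variation of $\Psi|_a$.
\item An {\tt IID} shift. Here $X=((0,\infty)\times\G)^{\mathbb N}$ carries a
product measure, $\Psi$ is the first coordinate, $\alpha$ records the unit cube
containing $\Psi$, and $D_a:=1$. The semiflow is a continuous time random walk.
\end{itemize}
We assume that each $D_a$ is finite, and speak of the {\it uniform case} if
$\sup_aD_a<\infty$. Fix $\varepsilon\in(0,1]$, with $\varepsilon=1$ unless $T$ is
{\tt G-M}. Let $\tm$ be the measure with density $(1+D_a)^\varepsilon$ on $a$
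with respect to $m$, and let $\rho_a:=1+\sup_ar$.

\subsection*{Function spaces}
In the three cases, let $L\subset L^\infty(m)$ be respectively the Lipschitz
functions for $\theta^{\varepsilon s(x,x')}$, the functions of bounded variation,
and the bounded functions of the first coordinate. We write $\|\cdot\|$ for its
norm and for the operator norm. Let $[f]_a$ be the Lipschitz constant, variation
or oscillation of $f|_a$, respectively. For some $\vartheta<1$,
\[
\|\T^nf-m(f)\|\le C\vartheta^n\|f\|,\qquad
\|\T(1_af)\|\le Cm(a)\big(\sup\nolimits_a|f|+[f]_a\big).
\]
The first estimate is the spectral gap \cite{AD,Ry}. The second follows from
bounded distortion and $\inf_am(Ta)>0$. Both are trivial for {\tt IID} shifts.

If $h$ is a function on $\Psi(a)$ whose modulus and Lipschitz constant are at most
$M$, then $[h\circ\Psi]_a\le2MD_a^\varepsilon$. Hence
\[
\|\T(1_a\,h(\Psi)f)\|\le CM\,\tm(a)\|f\|. \tag{$\clubsuit$}
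\]

\subsection*{Test functions}
A measurable $F:X\times\R\times\G\to\R$ is a {\it test function} if there are
$F_-\le F\le F_+$ with $\mu(F_+-F_-)$ arbitrarily small, where $F_\pm$ are finite
sums of real products $f\otimes H$ with $f\in L$, $H\in C_c(\R\times\G)$.

Examples are $1_{A\times I\times U}$, with $1_A\in L$, $I$ a bounded interval and
$U\subset\G$ bounded with $m_\G(\partial U)=0$. For {\tt G-M} and {\tt AFU} maps,
every bounded, a.e.\ continuous function vanishing for large $|(y,z)|$ is a test
function (see \S6).

\subsection*{Transfer operator of the semiflow}
Put
\[
\U_{t,n}F(x,y,z):=\T^n\big[F(\cdot,\ y+r_n-t,\ z-\vp_n)\big](x).
\]
If $F$ vanishes off $Z$, sorting preimages by their number of returns gives
$\widehat\Phi_tF=\sum_{n\ge0}\U_{t,n}F$ on $Z$.

\section*{\S2 Results}

\subsection*{General assumption}
The base is as in \S1 and, for some admissible $\varepsilon$,
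\[
\sum_{a\in\alpha}\rho_a\,\tm(a)<\infty. \tag{\tt Reg}
\]
In the uniform case, which contains the setting of \cite{AT}, $\tm$ is comparable
to $m$ and ({\tt Reg}) says only that $\E r<\infty$.

\subsection*{Non-arithmeticity}
Let $\G^\perp:=\{u\in\R^\kappa:u\cdot\G\subset2\pi\mathbb Z\}$. We assume that, for
$(s,u)\in\R\times\R^\kappa$ and measurable $f$ with $|f|=1$,
\[
e^{-isr+iu\cdot\vp}=f\circ T/f\ \text{ a.e.}\quad\Longrightarrow\quad
s=0,\ u\in\G^\perp. \tag{\tt NA}
\]
Aperiodicity, in its usual form \cite{AD}, is stronger, since it also forbids
solutions with a constant unimodular factor. For {\tt IID} shifts, ({\tt NA})
says that the support of $\Psi$ generates a dense subgroup of $\R\times\G$.

\subsection*{Distributional assumption}
Let $b(t)=\operatorname{diag}(b_1(t),\dots,b_\kappa(t))$, where each $b_i$ is
regularly varying with positive index. Let $Q>0$ be the index of $\beta$. We assume
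\[
b(n)^{-1}(\vp_n-r_nc_n)\xrightarrow[n\to\infty]{\rm dist.}\cS,\qquad
b(n)^{-1}c_n\to0. \tag{\tt Dist}
\]
Here $\E e^{iv\cdot\cS}=e^{-\psi(v)}$ is integrable, $\psi$ is continuous and
$\psi(0)=0$, as is the case for any nondegenerate stable law. It follows that
$f_\cS$ is continuous and vanishes at infinity, and that $\re\psi(v)>0$ for $v\ne0$.

Taking $c_n=0$ covers the cases ({\tt CN}) and ({\tt NNS}) of \cite{AT}, where
$Q=\kappa/p$. It also covers asymmetric strictly stable limits, nonstandard
Gaussian limits, and different indices in different coordinates. The drift $c_n$
allows displacements which need centering.

\subsection*{Statements}
The assumptions ({\tt Reg}), ({\tt NA}) and ({\tt Dist}) are in force from now on.
Put
\[
\mathfrak k(y):=\frac{1+y}{\beta(1+y)}\qquad(y\ge0).
\]

\begin{stat}{Theorem 1: the roof criterion}

{\rm(i)} Suppose that the oscillations of $r$ on the atoms of $\alpha$ are
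bounded, as they are in the uniform case. Then {\rm({\tt Con-LLT})} holds if
\[
\beta(t)\int_{[t/2\le r\le t]}\mathfrak k(t-r)\,d\tm\xrightarrow[t\to\infty]{}0.
\tag{\tt Roof}
\]

{\rm(ii)} With no bound on the oscillations, {\rm({\tt Con-LLT})} holds if
$\sum_a\rho_a^{Q'}\tm(a)<\infty$ for some $Q'>Q$.

{\rm(iii)} In the uniform case, suppose that $c_n=0$, that $f_\cS(0)>0$, and that
for some $M,c>0$
\[
m([r\in J,\ |\vp|\le M])\ge c\,m([r\in J])\quad\text{for all Borel }J\subset\R.
\tag{\tt Rest}
\]
Then {\rm({\tt Roof})}, {\rm({\tt Con-LLT})} and {\rm({\tt Krick})} are equivalent.
\end{stat}

Condition ({\tt Rest}) holds if $\vp$ is bounded, or if the two random variables
$r$ and $\vp$ are independent.

\begin{stat}{Theorem 2: orbits with many returns}
For every test function $F$ and all $0<\delta<\la<\delta'\le\infty$,
\[
\beta(\la t)\sum_{\delta t\le n\le\delta't}\U_{t,n}F\approx g_t\,\mu(F).
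\]
If $F=f\otimes H$, with $H\ge0$ fixed, Riemann integrable and compactly
supported, the convergence is uniform over $f\ge0$ in bounded subsets of $L$.
\end{stat}

Thus the lower bound in ({\tt Con-LLT}) always holds for $F\ge0$, and
({\tt Con-LLT}) is equivalent to the negligibility of the terms with $n<\delta t$.

\begin{stat}{Corollary}
In the uniform case, {\rm({\tt Con-LLT})} holds in each of these situations:
\begin{itemize}
\item[\rm(a)] $r$ is bounded;
\item[\rm(b)] $Q<1$ or $\beta(t)\asymp t$, and $r$ is merely integrable;
\item[\rm(c)] $Q>1$ and $m([r>t])=o(1/\beta(t))$;
\item[\rm(d)] $b(t)=\sqrt t\,\mathrm{Id}$ and $\E r^{\max(1,\kappa/2)}<\infty$.
\end{itemize}
In {\rm(c)}, $o$ cannot be replaced by $O$.
\end{stat}

\begin{proof}
In (a), the integral in ({\tt Roof}) vanishes for large $t$. In (b),
$\mathfrak k(y)\le C\mathfrak k(t)$ for $y\le t$, so the left side of ({\tt Roof})
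is $O(t\,m([r\ge t/2]))=o(1)$. In (c), $\mathfrak k$ is bounded. Case (d) follows
from (b) and (c).

For the last claim, take an {\tt IID} shift with $c_n=0$ and $f_\cS(0)>0$, in which
the law of $\vp$ generates a dense subgroup of $\G$. Let $r$ be independent of
$\vp$, with a uniform component on $(0,1)$ and its remaining mass in atoms
of size $\asymp1/\beta(2^j)$ at the points $2^j$. Then $\E r<\infty$ since $Q>1$,
and $m([r>t])=O(1/\beta(t))$. But ({\tt Roof}) fails along $t=2^j$, so
({\tt Krick}) fails by Theorem 1(iii).
\end{proof}

\subsection*{L\'evy walks with rests: a model for Theorem 1}
Take an {\tt IID} shift with $\G=\R^\kappa$, in which $r$ has a density asymptotic
to $ct^{-1-p}$, $1<p<2$. Let $\vp=r\Theta$, where the velocity $\Theta$ is
bounded, symmetric and independent of $r$, has support spanning $\R^\kappa$, and
vanishes with positive probability. Theorem 1(iii) applies with $\beta(t)=t^Q$,
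$Q=\kappa/p$. The left side of ({\tt Roof}) is comparable to
$t^{Q-1-p}\int_0^{t/2}(1+y)^{1-Q}dy$. Therefore
\[
\text{({\tt Con-LLT})}\iff\text{({\tt Krick})}\iff\kappa<p(p+1).
\]

\subsection*{Remarks}
(1) For the {\tt G-M} semiflows of \cite[\S4]{MPT}, one has
$D_a\le C(1+\inf_a|\Psi|)$, and $\Psi$ has all moments of order less than $p$.
Choosing $\varepsilon$ small, we see that Theorem 1(ii) applies when $\kappa/p<p$.
Suppose also that $r$ has bounded oscillations, $D_a\le C\rho_a$ and
$m([t\le r\le t+1])=O(t^{-1-p})$. Then the preceding computation, with an extra
factor $t^\varepsilon$, gives ({\tt Roof}) for $\kappa<p(p+1)$.

(2) Suppose that $r\le C+\ell(\vp)$ for a linear form $\ell$. For $\ell(z)\le t/2$
and $t$ large, the terms with $n<t/(3C)$ vanish. Theorem 2 then gives
({\tt Con-LLT}) on this half-space in every dimension, without ({\tt Roof}).
A sign condition of this kind appears in \cite[\S1]{MPT}.

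\subsection*{Methods}
The arguments in \cite{AT,DN,MPT} add up a local limit theorem for $\Psi_n$ over
$n$. Under our assumptions $\Psi_n$ need not satisfy one. We therefore sum over
$n$ first, with a polynomial weight. This produces a high power of a resolvent,
which is absolutely integrable after rescaling. Three consecutive weights then
locate the mass at $n\sim\la t$. For small $n$ we separate the long flights from
the short ones. All but one of the long flights are absorbed using only the
integrability of the roof.

Several ingredients are borrowed. Weighted renewal sums occur in \cite{St}, and
resolvents of twisted transfer operators are the basis of operator renewal theory
for flows (see \cite{MT}). Truncation followed by exponential tilting is the
method of Fuk and Nagaev \cite{FN}. Decomposition by large jumps is central to
\cite{CD}. Changing the metric to accommodate large $D_a$ is a known device;
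compare \cite{Go}.

\subsection*{Plan of the paper}
In \S3 the theorems are deduced from a Moment Lemma and a Slow Orbit Lemma. These
are proved in \S4 and \S5. The appendix, \S6, contains the routine spectral and
approximation facts.

\section*{\S3 Proofs}

\subsection*{Notations}
Replacing each $b_i$ by an asymptotically equivalent function does not affect the
statements. So we take $b_i$ continuous, strictly increasing, and linear on $[0,1]$
with $b_i(0)=0$. We also set $c_0:=0$. By Potter's bounds, there is $q>0$ such that
\[
\beta(t)/\beta(t')\le C(t/t')^q\qquad(0<t'\le t). \tag{$\diamondsuit$}
\]
Fix an integer $k>q$. The letter $N$ always ranges over $1,2,4,8,\dots$. Put
\[
\mathfrak t(y):=\sum_{\rho_a>y}\rho_a\tm(a),
\]
which tends to $0$ as $y\to\infty$. For $\gamma\in(0,1]$, define
\[
e_N(y):=\frac{1+y}N\,e^{-\gamma y/N}\,1_{[y\ge0]},\qquad
W_\gamma(t):=\sum_N\frac N{\beta(N)}\sum_{\rho_a>N}\tm(a)\sup_{y\in r(a)}e_N(t-y).
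\]
The functions $e_N$ are bounded uniformly in $N$, and
\[
e_N(y+y')\ge e^{-y'/N}e_N(y)\qquad(y\in\R,\ y'\ge0). \tag{$\heartsuit$}
\]
Since $\sum_{N<\rho_a}N\le2\rho_a$, the function $W_\gamma$ is bounded.

\begin{stat}{Moment Lemma}
Let $p_j(n):=(n+1)\cdots(n+j)/(\la t)^j$. For every integer $j\ge k$ and every test
function $F\ge0$,
\[
\beta(\la t)\sum_{n\ge0}p_j(n)\,\U_{t,n}F\approx g_t\,\mu(F),
\]
with the uniformity in $f$ stated in Theorem 2.
\end{stat}

\begin{stat}{Slow Orbit Lemma}
Suppose that $\beta(t)W_\gamma(t)\to0$ for every $\gamma\in(0,1]$. Fix $M>0$ and
let $V_n(t,z):=\T^n1_{[|r_n-t|\le M,\ |\vp_n-z|\le M]}$. Then
\[
\lim_{\delta\to0}\ \limsup_{t\to\infty}\ \beta(t)\sup_{z\in\G}
\Big\|\sum_{n<\delta t}V_n(t,z)\Big\|_\infty=0 .
\]
\end{stat}

\subsection*{Proof of Theorem 2 given the Moment Lemma}
Every test function is a difference of nonnegative ones, so let $F\ge0$. With
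$\xi_n:=(n+k+1)/(\la t)$, we have
\[
0\le p_k(n)(\xi_n-1)^2\le p_{k+2}(n)-2p_{k+1}(n)+p_k(n).
\]
The Moment Lemma for $j=k,k+1,k+2$ gives
\[
\beta(\la t)\sum_np_k(n)(\xi_n-1)^2\,\U_{t,n}F\approx0.
\]
Given $\epsilon>0$, there is $C_\epsilon$ such that for large $t$ and all $n$,
\[
\big|1_{[\delta t,\delta't]}(n)-p_k(n)\big|
\le p_k(n)\big(\epsilon+C_\epsilon(\xi_n-1)^2\big).
\]
Indeed, if $\xi_n$ is close to $1$, then $n\in[\delta t,\delta't]$ and $p_k(n)$ is
close to $1$. For the other $n$, use that $p_k(n)\ge(\delta/\la)^k$ when
$n\ge\delta t$. Multiply by $\beta(\la t)\U_{t,n}F$, sum over $n$, and let
$t\to\infty$ and then $\epsilon\to0$. Since $g_t$ is uniformly bounded, the theorem
follows. \qed

\subsection*{Proof of Theorem 1(i) and (ii) given the Slow Orbit Lemma}
For a test function $F$ and bounded $y$, we have
$|\U_{t,n}F|\le\|F\|_\infty V_n(t,z)$ for a suitable $M$. By Theorem 2 and the Slow
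Orbit Lemma, it suffices to show that $\beta(t)W_\gamma(t)\to0$.

Consider first the atoms with $\rho_a\le3t/4$. For these, $N<t$, and
$t-y\in[t/4,t]$ for $y\in r(a)$. By ($\diamondsuit$), they contribute to
$\beta(t)W_\gamma(t)$ at most
\[
C\sum_{N<t}(t/N)^{q+1}e^{-\gamma t/(4N)}\,\mathfrak t(N)
\le C\sum_{N<t}\frac Nt\,\mathfrak t(N)\xrightarrow[t\to\infty]{}0 .
\]
It remains to treat the atoms with $\rho_a>3t/4$.

(i) Let $D$ bound the oscillations of $r$. By ($\heartsuit$),
$e_N(t-y)\le e^{2D}e_N(t+D-r(x))$ for $x\in a$ and $y\in r(a)$. Moreover, for $y\ge0$,
\[
\sum_N\frac N{\beta(N)}e_N(y)=(1+y)\sum_N\frac{e^{-\gamma y/N}}{\beta(N)}
\le C\,\mathfrak k(y).
\]
Here we used ($\diamondsuit$) for $N\le1+y$, and $Q>0$ for $N>1+y$. For large $t$,
we have $r\ge(t+D)/2$ on the atoms in question. Their contribution to
$W_\gamma(t)$ is therefore at most $C$ times the integral in ({\tt Roof}) at time
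$t+D$, which is $o(1/\beta(t))$.

(ii) The contribution is at most
$C\sum_{\rho_a>3t/4}\tm(a)\sum_{N<\rho_a}N/\beta(N)$. If $Q<1$, the inner sum is
$O(\rho_a/\beta(\rho_a))$, so the total is $O(\mathfrak t(3t/4)/\beta(t))$. If
$Q\ge1$, the inner sum is $O(\rho_a^\epsilon)$ with $\epsilon:=(Q'-Q)/2$, so the
total is $O(t^{\epsilon-Q'})$. Both bounds are $o(1/\beta(t))$. \qed

\subsection*{Proof of Theorem 1(iii)}
Only ({\tt Krick})$\Rightarrow$({\tt Roof}) remains. Let $D:=\sup_aD_a$. Choose
$A\subset X$ and $\epsilon_0>0$ with $1_A\in L$, $m(A)>0$ and $r>\epsilon_0$ on $A$.

\smallskip\noindent{\it Step 1: slow orbits are rare.}
Fix $M'>0$. Let $B:=A\times[0,\epsilon_0]\times U$, where $U$ is a ball about $0$ in
$\G$ with null boundary and radius greater than $M'+1$. By ({\tt Krick}) and
Theorem 2,
\[
\beta(t)\sum_{n<3\la t/4}\int_B\U_{t,n}1_B\,d\mu\to0 .
\]
The $n$th integral is at least a fixed positive multiple of
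\[
m\big(A\cap T^{-n}A\cap[|r_n-t|\le\epsilon_0/2,\ |\vp_n|\le M']\big).
\]
Covering $[t-M',t+M']$ by boundedly many intervals of length $\epsilon_0$, we get
\[
\Sigma(t):=\sum_{n\le2\la t/3+1}
m\big(A\cap T^{-n}A\cap[|r_n-t|\le M',\ |\vp_n|\le M']\big)=o(1/\beta(t)).
\]

\noindent{\it Step 2: a lower bound for ordinary segments.}
Choose a lattice $\Gamma\subset\G$ of rank $\kappa$, and a bounded fundamental
domain $U_0\subset\G$ for it with null boundary. The functions $1_A$ and
$\T1_a/m(a)$, $a\in\alpha$, are bounded in $L$, and their integrals are bounded
below. By Theorem 2 and $f_\cS(0)>0$, there are $c,\epsilon>0$ and $s_0\ge1$ such
that each of these functions $f$ satisfies
\[
\sum_{n\le2\la\tau}\T^n\big(f\,1_{[\tau\le r_n<\tau+1,\ \vp_n\in z+U_0]}\big)
\ge\frac c{\beta(s)}\quad\text{a.e.} \tag{$*$}
\]
whenever $s\ge s_0$, $\tau\in[s/3,2s/3]$, $z\in\Gamma$ and $|b(s)^{-1}z|\le\epsilon$.

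\smallskip\noindent{\it Step 3: inserting one long flight.}
Let $\alpha(t)$ be the set of atoms $a$ which meet $[|\vp|\le M]$ and for which
$s_a:=t-\sup_ar$ lies in $[s_0,t/3]$. Fix $a\in\alpha(t)$, an integer
$i\in[s_a/3,2s_a/3]$, and $z\in\Gamma$ with $|b(s_a)^{-1}z|\le\epsilon$. If $s_0$ is
large, there are at least $c\,s_a\beta(s_a)$ such pairs $(i,z)$.

Consider the orbit segments from $A$ to $A$ made of three pieces: a segment
counted in ($*$) with parameters $(i,z)$, one visit to $a$, and a segment counted
in ($*$) with parameters $(s_a-i,-z)$. Apply ($*$) first with $f=1_A$ and then with
$f=\T1_a/m(a)$. The measure of these segments, summed over the lengths of the
pieces, is at least $c^2m(A)m(a)/\beta(s_a)^2$.

Each such segment has length $n\le2\la s_a+1\le2\la t/3+1$. It satisfies
$t-D\le r_n\le t+2$, and $|\vp_n|$ is bounded by a constant. So it is counted in
$\Sigma(t)$ if $M'$ is large. For large $t$, it contains exactly one point at which
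$r\ge2t/3-D$. Hence the segment determines its three pieces and the triple
$(a,i,z)$, and nothing is counted twice. Therefore
\[
\sum_{a\in\alpha(t)}m(a)\frac{s_a}{\beta(s_a)}\le C\,\Sigma(t)=o(1/\beta(t)).
\]

Use this at time $t+s_0+D$. Let $x\in a$ satisfy $3t/4\le r(x)\le t$ and
$|\vp(x)|\le M$. Then $s_a-(t-r(x))\in[s_0,s_0+D]$. So for large $t$ the atom $a$
occurs in the sum, and $s_a/\beta(s_a)\asymp\mathfrak k(t-r(x))$. By ({\tt Rest}),
\[
\int_{[3t/4\le r\le t]}\mathfrak k(t-r)\,dm=o(1/\beta(t)).
\]
The range $t/2\le r<3t/4$ contributes $O(t\,m([r\ge t/2])/\beta(t))=o(1/\beta(t))$.
This proves ({\tt Roof}). \qed

\section*{\S4 Moment lemma}

\subsection*{Twisted operators}
For $\zeta\in\mathbb C$ and $u\in\R^\kappa$, put
\[
P_a(\zeta,u)f:=\T(1_ae^{-\zeta r+iu\cdot\vp}f).
\]
This is an entire function of $(\zeta,u)$. For $\re\zeta\ge0$, ($\clubsuit$) gives,
locally uniformly,
\[
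\|P_a\|\le C\tm(a),\qquad\|\partial_\zeta P_a\|\le C\rho_a\tm(a).
\]
By ({\tt Reg}), $P:=\sum_aP_a$ and $\partial_\zeta P$ are norm continuous on
$\{\re\zeta\ge0\}\times\R^\kappa$.

Since $P(0,0)=\T$ has a spectral gap, perturbation theory applies near the origin.
There $P(\zeta,u)$ has a simple eigenvalue $\Lambda(\zeta,u)$ near $1$, and the rest
of its spectrum lies in a fixed disc of radius less than $1$. The eigenprojection
tends to $\Pi:f\mapsto m(f)1$. The eigenvalue is an analytic function of the
operator, so $\partial_\zeta\Lambda$ is continuous, and it equals $-\E r$ at the
origin. Thus
\[
\Lambda(\zeta',u)-\Lambda(\zeta,u)=(\la^{-1}+o(1))(\zeta-\zeta')
\quad\text{as }\zeta,\zeta',u\to0. \tag{4.1}
\]
In particular, $\|P(\eta,0)^n1\|_\infty$ decays exponentially for each small $\eta>0$.

Let $\tau\to\infty$, $n=\lfloor\tau\rfloor$ and $u=b(\tau)^{-1}v$. By ({\tt Dist}),
$c_\tau\cdot u\to0$ and $m(P(ic_\tau\cdot u,u)^n1)\to e^{-\psi(v)}$, locally
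uniformly in $v$. Hence $\Lambda(ic_\tau\cdot u,u)^n\to e^{-\psi(v)}$ in the same
sense. The function $n\operatorname{Log}\Lambda+\psi$ is continuous in $v$ and
vanishes at $v=0$, and its exponential tends to $1$ uniformly on balls. So it tends
to $0$, and
\[
\tau\big(1-\Lambda(ic_\tau\cdot u,u)\big)\to\psi(v)
\quad\text{locally uniformly in }v. \tag{4.2}
\]

\subsection*{The resolvent}
For $u\ne0$, let $\tau>0$ be determined by $|b(\tau)u|=1$. Put $\omega(u):=1/\tau$
and $\sigma(u):=c_\tau\cdot u$, and set $\omega(0)=\sigma(0)=0$. Both functions are
locally bounded and tend to $0$ with $u$. Define
\[
\Delta_t(s,u):=1+t\omega(u)+t|s-\sigma(u)|.
\]
For $R\ge1$, the set $[\Delta_t\le R]$ has Lebesgue measure at most
\[
\frac{2R}t\cdot\frac{2^\kappa}{\beta(t/R)}\le\frac{CR^{q+1}}{t\beta(t)}.
\]
Summing over dyadic shells, we get
\[
\int_{[\Delta_t\ge R]}\Delta_t^{-j-1}\,ds\,du\le\frac{CR^{q-j}}{t\beta(t)}
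\qquad(j\ge k,\ R\ge1). \tag{4.3}
\]
Let $\mathcal D$ be the closed Dirichlet domain about $0$ of the discrete group
$\G^\perp$. It is a neighbourhood of $0$ which meets $\G^\perp$ only at $0$.

\begin{stat}{Resolvent Lemma}

{\rm(a)} Let $K\subset\R\times\mathcal D$ be compact. For large $t$ and
$(s,u)\in K$, the operators $I-P(t^{-1}+is,u)$ and $I-e^{-1/t}P(is,u)$ are
invertible on $L$, and their inverses have norm at most $Ct/\Delta_t(s,u)$.

{\rm(b)} Write $u=b(\la t)^{-1}v$ and $s=c_{\la t}\cdot u+\xi/t$. As $t\to\infty$,
locally uniformly in $(\xi,v)$,
\[
t^{-1}\big(I-P(t^{-1}+is,u)\big)^{-1}\to\frac\la{1+i\xi+\psi(v)}\,\Pi .
\]

{\rm(c)} For fixed $R$ and large $t$, the set $[\Delta_t\le R]$ lies in a fixed ball
in the coordinates $(\xi,v)$.
\end{stat}

\begin{proof}
By (4.2) on the sphere $|v|=1$, for small $u$,
\[
c\,\omega(u)\le\re\big(1-\Lambda(i\sigma(u),u)\big)
\le|1-\Lambda(i\sigma(u),u)|\le C\omega(u).
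\]
Let $\eta\ge0$, $\zeta$ and $u$ be small, with $\re\zeta\ge0$. By (4.1),
$e^\eta-\Lambda(\zeta,u)=w+o(|\zeta-i\sigma(u)|)$, where
\[
w:=(e^\eta-1)+\big(1-\Lambda(i\sigma(u),u)\big)+\la^{-1}(\zeta-i\sigma(u)).
\]
We have $|w|\ge\re w\ge\eta+c\,\omega(u)$. It follows that
\[
\la^{-1}|\zeta-i\sigma(u)|\le|w|+2\eta+C\omega(u)\le C|w|.
\]
So the error term can be absorbed, and
\[
|e^\eta-\Lambda(\zeta,u)|\ge c\big(\eta+\omega(u)+|\zeta-i\sigma(u)|\big). \tag{4.4}
\]
The part of the resolvent complementary to the eigenprojection is bounded. This
proves (a) for $(s,u)$ in an open neighbourhood of $0$.

On the rest of $K$, the operator $I-P(is,u)$ is invertible by the Invertibility
Lemma of \S6. By compactness and continuity, the inverses in (a) are bounded there
for large $t$. Since $\Delta_t\le Ct$ on $K$, (a) follows.

In the coordinates of (b), (4.1) and (4.2) give
\[
t\big(1-\Lambda(t^{-1}+is,u)\big)\to\la^{-1}(1+i\xi+\psi(v)),
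\]
which proves (b).

For (c), $\omega(u)\le R/t$ means that $|b(t/R)u|\le1$, and this bounds $v$. The
last display at $\xi=0$, together with (4.4), then bounds
$t|c_{\la t}\cdot u-\sigma(u)|$. Since $t|s-\sigma(u)|\le R$, the coordinate $\xi$
is bounded too.
\end{proof}

\subsection*{Proof of the Moment Lemma}
Let $\mathcal H$ be the class of continuous, integrable $h:\R\times\G\to\R$ whose
Fourier transform has compact support. For $h\in\mathcal H$ there is a compact
neighbourhood $K\subset\R\times\mathcal D$ of $0$ such that
\[
h(y,z)=(2\pi)^{-\kappa-1}\int_K\widehat h(s,u)e^{-isy-iu\cdot z}\,ds\,du,
\qquad\widehat h(0)=\int h .
\]
Consider the positive linear operators
\[
\mathcal M_tF:=\frac{\beta(\la t)}{t^j}\sum_{n\ge0}\binom{n+j}j\,
\T^n\big[e^{-r_n/t}F(\cdot,\ y+r_n-t,\ z-\vp_n)\big].
\]
Take first $F=f\otimes h$, with $f\in L$ and $h\in\mathcal H$. For large $t$, the
series $\sum_n\binom{n+j}jP(t^{-1}+is,u)^n$ converges in the operator norm of
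$L^\infty$, uniformly in $(s,u)$, by comparison with $P(t^{-1},0)^n1$. Its sum is
$(I-P(t^{-1}+is,u))^{-j-1}$. Thus $\mathcal M_tF$ equals
\[
\frac{t\beta(\la t)}{(2\pi)^{\kappa+1}}\int_K\widehat h(s,u)\,e^{is(t-y)-iu\cdot z}
\Big[t^{-1}\big(I-P(t^{-1}+is,u)\big)^{-1}\Big]^{j+1}f\,ds\,du .
\]
Pass to the coordinates $(\xi,v)$. Then $t\beta(\la t)\,ds\,du=d\xi\,dv$, and
\[
e^{ist-iu\cdot z}=e^{i\xi-iv\cdot z'},\qquad z':=b(\la t)^{-1}(z-tc_{\la t}).
\]
By (4.3) and parts (a) and (c) of the Resolvent Lemma, the complement of a large
ball contributes at most $CR^{q-j}\|f\|$, where $R$ can be taken as large as we
please. On the ball, part (b) applies, and
$\widehat h(s,u)e^{-isy}\to\widehat h(0)$ uniformly for bounded $y$. The function
$(1+i\xi+\psi(v))^{-j-1}$ is integrable, by (a), (b), (4.3) and Fatou's lemma.
Hence, uniformly for $f$ in bounded subsets of $L$,
\[
\mathcal M_tF\approx\frac{\la^j\mu(F)}{(2\pi)^{\kappa+1}}
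\iint\frac{e^{i\xi-iv\cdot z'}}{(1+i\xi+\psi(v))^{j+1}}\,d\xi\,dv
=\frac{\la^j}{e\,j!}\,\mu(F)\,g_t(z).
\]
In the last step we used
$\frac1{2\pi}\int e^{i\xi}(w+i\xi)^{-j-1}d\xi=e^{-w}/j!$ for $\re w>0$, and then
Fourier inversion for $f_\cS$.

By positivity and the Approximation Lemma of \S6, this asymptotic formula extends
to $f\otimes H$, with $f\ge0$ and $H$ Riemann integrable and compactly supported.
The uniformity in $f$ is preserved. By linearity and positivity, the formula then
extends to all test functions. Finally, for a test function $F\ge0$ and bounded $y$,
we have $e^{1-r_n/t}=1+O(1/t)$ wherever the summand is nonzero. Multiplying by
$e\,j!/\la^j$ gives the lemma. \qed

\section*{\S5 Slow orbit lemma}

Fix $h\in\mathcal H$ with $h\ge1_{[|(y,z)|\le M]}$, and let $K$ be as in \S4. At
scale $N$, call an atom {\it long} if $\rho_a>N$, and {\it short} otherwise.

\subsection*{Truncated operators}
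Put
\[
\tP(s,u):=e^{-1/N}\sum_{a\ \rm short}P_a(-\gamma/N+is,u).
\]
On a short atom, $(e^{\gamma r/N}-1)e^{-isr+iu\cdot\vp}$ is a function of $\Psi$
whose modulus and Lipschitz constant are at most $C\gamma\rho_a/N$. The long atoms
have total $\tm$-measure at most $\mathfrak t(N)/N$. By ($\clubsuit$),
\[
\|\tP(s,u)-e^{-1/N}P(is,u)\|\le C(\gamma+\mathfrak t(N))/N\qquad((s,u)\in K).
\]
Fix $\gamma$ small and $N_1$ large. The Resolvent Lemma and a Neumann series give
\[
\|(I-\tP(s,u))^{-1}\|\le CN/\Delta_N(s,u)\qquad(N\ge N_1,\ (s,u)\in K). \tag{5.1}
\]
We may also assume that $\tP(0,0)$ is a strict contraction for the equivalent norm
$\sup_{n\ge0}\|\T^nf\|$. Since $|\tP(s,u)f|\le\tP(0,0)|f|$, the power series in
$\tP(s,u)$ used below converge absolutely on $L^\infty$, uniformly in $(s,u)$.

\subsection*{The estimate at one scale}
Let $N_0\ge N_1$ be a power of $2$, to be chosen later. Put $I_{N_0}:=[0,N_0]$, and
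$I_N:=(N/2,N]$ for $N>N_0$. Write $t':=t+M$. For $\mathbf a=(a_1,\dots,a_j)$ with
$j\ge0$, set
\[
\tm(\mathbf a):=\prod_i\tm(a_i),\qquad
E_N(\mathbf a):=\sup\{e_N(t'-y_1-\dots-y_j):\ y_i\in r(a_i)\}.
\]
We claim that for $N\ge N_0$,
\[
\Big\|\sum_{n\in I_N}V_n(t,z)\Big\|_\infty\le\frac C{\beta(N)}
\sum_{j\ge0}(C_1N)^j\sum_{a_1,\dots,a_j\ \rm long}\tm(\mathbf a)E_N(\mathbf a).
\tag{$\spadesuit$}
\]
In the rest of this section $C$ may depend on $N_0$, but the constants $C_1$ and
$C_2$ do not.

Classify the orbit segments of length $n$ by the list $\mathbf a$ of long atoms
visited, and by the lengths $n_0,\dots,n_j\ge0$ of the runs of short atoms around
these visits. Then $n+1=\sum_i(n_i+1)$. Let $y_1,\dots,y_j$ be the values of $r$ at
the long visits, and let $R$ be the sum of $r$ over the short visits. If
$|r_n-t|\le M$, then $t'-\sum_iy_i\in[R,R+2M]$. By ($\heartsuit$),
\[
1\le C\,\frac N{1+R}\,e^{\gamma R/N}E_N(\mathbf a). \tag{5.2}
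\]
Choose $\eta,\varsigma>0$ with $\|P(\eta,0)^n1\|_\infty\le C_2e^{-4\varsigma n}$ for
all $n$. We fix $\mathbf a$ and distinguish two kinds of segments.

\smallskip\noindent{\it Segments with $\eta R\ge\varsigma N$.}
Here (5.2) gives $1\le Ce^{\gamma R/N}E_N(\mathbf a)$. For $n\in I_N$ we also have
\[
1\le C\frac{(n+1)^k}{N^k}\prod_le^{-n_l/N}
\le C\frac{(j+1)^k}{N^k}\sum_{i=0}^j\binom{n_i+k}k\prod_le^{-n_l/N}.
\]
Insert these two bounds, and majorize the indicator in $V_n$ by
$h(r_n-t,z-\vp_n)$. All terms are nonnegative, so we may drop the restriction on $R$
and sum freely over $n_0,\dots,n_j\ge0$. By Fourier inversion, the result is at most
\[
CE_N(\mathbf a)\frac{(j+1)^k}{N^k}\sum_{i=0}^j\int_K
\big\|G_{i,j}P_{a_j}G_{i,j-1}\cdots P_{a_1}G_{i,0}1\big\|\,ds\,du .
\]
Here $P_a=P_a(is,u)$, $G_{i,i}:=(I-\tP)^{-k-1}$, and $G_{i,l}:=(I-\tP)^{-1}$ for
$l\ne i$. By (5.1), the integrand is at most
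$CC_2^{\,j}\,\tm(\mathbf a)N^{j+k+1}\Delta_N^{-k-1}$. By (4.3), the contribution of
these segments is at most
\[
C(j+1)^{k+1}(C_2N)^j\,\tm(\mathbf a)E_N(\mathbf a)/\beta(N).
\]

\noindent{\it Segments with $\eta R<\varsigma N$.}
Here (5.2) gives $1\le CNE_N(\mathbf a)\,e^{\varsigma N}e^{-\eta R}$. We use
positivity and $\|\T1_a\|_\infty\le C_2\tm(a)$. After enlarging $C_2$, the segments
with given $n_0,\dots,n_j$ contribute at most
\[
CNE_N(\mathbf a)\,e^{\varsigma N}\,C_2^{\,j}\,\tm(\mathbf a)\,e^{-4\varsigma(n+1)}.
\]
For $n\in I_N$, we have
$e^{-4\varsigma(n+1)}\le Ce^{-3\varsigma N/2}\prod_ie^{-\varsigma n_i}$. Sum over the
$n_i$ and use $Ne^{-\varsigma N/2}\le C/\beta(N)$. For $C_1$ large enough, the
contribution is at most $CC_1^{\,j}\tm(\mathbf a)E_N(\mathbf a)/\beta(N)$.

\smallskip
Since $(j+1)^{k+1}\le C2^j$, the two bounds prove ($\spadesuit$).

\subsection*{Summation over the scales}
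For large $t$, the blocks $I_N$ with $N_0\le N\le2\delta t$ cover $[0,\delta t)$. Let
$S_j$ be the sum over these $N$ of the $j$th term on the right of ($\spadesuit$),
without the factor $C$. By ($\diamondsuit$),
\[
\beta(t)S_0\le C\sum_{N\le2\delta t}(t/N)^{q+1}e^{-\gamma t/N}\le C\delta .
\]

Now let $j\ge1$, and take $y_i\in r(a_i)$ with $\sum_iy_i\le t'$. Suppose that $y_1$
is the largest of them, so that $t'-\sum_{l\ge2}y_l\ge t/j$. For $l\ge2$, let $y_l'$
vary in $[y_l-N,y_l]$. This interval lies in $[-\rho_{a_l},\rho_{a_l}]$, because
$a_l$ is long. Put $\tau:=t'-\sum_{l\ge2}y'_l$. Then $\tau\ge t/j$, and
($\heartsuit$) gives $e_N(t'-\sum_iy_i)\le e^{j-1}e_N(\tau-y_1)$. Integrating over
the $y_l'$, we obtain
\[
N^{j-1}e_N\Big(t'-\sum_iy_i\Big)\le e^{j-1}
\int_{\prod_{l\ge2}[-\rho_{a_l},\rho_{a_l}]}1_{[\tau\ge t/j]}
\sup_{y\in r(a_1)}e_N(\tau-y)\,dy_2'\cdots dy_j' .
\]
For $j=1$ there is no integration. The right side does not depend on the $y_i$. So
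$N^{j-1}E_N(\mathbf a)$ is bounded by a sum of $j$ such integrals, one for each
possible position of the maximum. By symmetry, they contribute equally to the sum
over $\mathbf a$.

Extend the sums over $a_2,\dots,a_j$ to all atoms with $\rho_a>N_0$. Neither these
ranges nor the domain of integration now depends on $N$. We may therefore move the
sums over $N$ and $a_1$ inside the integral, where they give at most
$W_\gamma(\tau)$. Hence
\[
S_j\le jC_1\big(2eC_1\,\mathfrak t(N_0)\big)^{j-1}\sup_{\tau\ge t/j}W_\gamma(\tau).
\]
Choose $N_0$ so that $2eC_1\mathfrak t(N_0)\le1/2$.

The function $\beta W_\gamma$ is bounded and tends to $0$ at infinity. By
($\diamondsuit$), the quantity $\beta(t)\sup_{\tau\ge t/j}W_\gamma(\tau)$ is at most
$Cj^q$, and it tends to $0$ for each fixed $j$. By dominated convergence,
$\beta(t)\sum_{j\ge1}S_j\to0$. The $\limsup$ in the lemma is therefore at most
$C\delta$. \qed

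\section*{\S6 Appendix}

The following facts are standard, at least in the uniform case
\cite{AD,ADSZ,Br}. We include proofs which cover our assumptions.

\begin{stat}{Invertibility Lemma}
If $(s,u)\in\R\times\mathcal D$ is nonzero, then $I-P(is,u)$ is invertible on $L$.
\end{stat}

\begin{proof}
Write $P=P(is,u)$ and $\chi=e^{-isr+iu\cdot\vp}$. We show first that the essential
spectral radius of $P$ is less than $1$. For an {\tt IID} shift, $P$ has rank one.

Otherwise, let $A=[a_0,\dots,a_{n-1}]$ range over the $n$-cylinders, with inverse
branches $v_A$. Since $P^n1_A=P_{a_{n-1}}\cdots P_{a_0}1$, we have
$\sum_A\|P^n1_A\|<\infty$. So the operator $K_nf:=\sum_Am(f|A)\,P^n1_A$ is compact,
and
\[
(P^n-K_n)f=\sum_A(P^n1_A)\cdot\big(f-m(f|A)\big)\circ v_A .
\]

For a {\tt G-M} map, the second factor has norm at most
$C\theta^{\varepsilon n}\|f\|$ on $T^nA$. Bounded distortion gives
$\|P^n1_A\|\le Cm(A)(1+\sum_iD_{a_i}^\varepsilon)$. By invariance of $m$, the sum of
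these bounds over $A$ is at most $C(1+n\tm(X))$.

For an {\tt AFU} map, the norms of the second factors on the intervals $T^nA$ have
sum at most $C\|f\|$. Bounded distortion gives
$\|P^n1_A\|\le C\sup|v_A'|\,(1+\sum_iD_{a_i})$. With $\vartheta_1:=1/\inf|T'|$, we
have $\sup|v_A'|\le C\vartheta_1^nm(a_i)$ for each $i$. So
$\|P^n1_A\|\le Cn\vartheta_1^n\tm(X)$.

In both cases $\|P^n-K_n\|$ decays exponentially, which proves the claim. Thus $I-P$
is Fredholm of index zero, and it suffices to show that it is injective.

Suppose that $Pf=f\ne0$. Then $|f|\le\T|f|$, and the two sides have the same
integral. So $|f|$ is constant, say $|f|=1$. Now
$\int\chi f\,\overline{f\circ T}\,dm=\int Pf\cdot\overline f\,dm=1$. Hence
$\chi=f\circ T/f$, contrary to ({\tt NA}).
\end{proof}

\begin{stat}{Approximation Lemma}

{\rm(a)} Let $H:\R\times\G\to\R$ be Riemann integrable and compactly supported.
Then there are $h_\pm\in\mathcal H$ with $h_-\le H\le h_+$ and $\int(h_+-h_-)$
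arbitrarily small.

{\rm(b)} For {\tt G-M} and {\tt AFU} maps, a bounded, $\mu$-a.e.\ continuous $F$
which vanishes for large $|(y,z)|$ is a test function.
\end{stat}

\begin{proof}
(a) We may take $H$ continuous. Since $\R\times\G\cong\R^d\times\mathbb Z^{d'}$, and
only finitely many cosets of $\R^d$ meet the support of $H$, it is enough to work on
$\R^d$. Let $\phi\ge0$ be a Schwartz function in $\mathcal H$ with integral $1$, and
put $\phi_\delta:=\delta^{-d}\phi(\cdot/\delta)$. The function
$h_0:=\phi*(1+|\cdot|)^{-d-1}$ lies in $\mathcal H$ and is at least
$c(1+|\cdot|)^{-d-1}$. Given $\epsilon>0$, we therefore have
$|H-H*\phi_\delta|\le\epsilon h_0$ for small $\delta$. Take
$h_\pm:=H*\phi_\delta\pm\epsilon h_0$.

(b) The upper and lower $n$-Lipschitz envelopes of $F$ converge to $F$ boundedly
and a.e. They all vanish for $(y,z)$ outside a fixed compact set. Each envelope $F'$
is a uniform limit of finite sums $\sum_iF'(\cdot,y_i,z_i)\otimes H_i$, where
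$(H_i)$ is a fine partition of unity on $\R\times\G$. To obtain $F_\pm$, add or
subtract a small multiple of $1\otimes H_0$, with $H_0\in C_c(\R\times\G)$
nonnegative and equal to $1$ on a large ball.
\end{proof}

\begin{thebibliography}{ADSZ}

\bibitem[AD]{AD} J. Aaronson and M. Denker, Local limit theorems for partial sums
of stationary sequences generated by Gibbs-Markov maps, {\it Stoch. Dyn.} 1 (2001).

\bibitem[ADSZ]{ADSZ} J. Aaronson, M. Denker, O. Sarig and R. Zweim\"uller,
Aperiodicity of cocycles and conditional local limit theorems,
{\it Stoch. Dyn.} 4 (2004).

\bibitem[AT]{AT} J. Aaronson and D. Terhesiu, Local limit theorems for suspended
semiflows, {\it Discrete Contin. Dyn. Syst.} 40 (2020); arXiv:1710.10150.

\bibitem[Be]{Be} Q. Berger, Strong renewal theorems and local large deviations for
multivariate random walks and renewals, {\it Electron. J. Probab.} 24 (2019);
arXiv:1807.03575.

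\bibitem[Br]{Br} L. Breiman, {\it Probability}, Addison-Wesley, 1968, Chapter 10.

\bibitem[CD]{CD} F. Caravenna and R. Doney, Local large deviations and the strong
renewal theorem, {\it Electron. J. Probab.} 24 (2019).

\bibitem[DN]{DN} D. Dolgopyat and P. N\'andori, On mixing and the local central
limit theorem for hyperbolic flows, {\it Ergodic Theory Dynam. Systems} 40 (2020);
arXiv:1710.08568.

\bibitem[FN]{FN} D. Kh. Fuk and S. V. Nagaev, Probability inequalities for sums of
independent random variables, {\it Theory Probab. Appl.} 16 (1971).

\bibitem[Go]{Go} S. Gou\"ezel, Characterization of weak convergence of Birkhoff
sums for Gibbs-Markov maps, {\it Israel J. Math.} 180 (2010).

\bibitem[GH]{GH} D. Guibourg and L. Herv\'e, Multidimensional renewal theory in the
non-centered case. Application to strongly ergodic Markov chains, arXiv:1110.3603.

\bibitem[MPT]{MPT} I. Melbourne, F. P\`ene and D. Terhesiu, Multivariate stable
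mixing local limit theorem for intermittent diffeomorphisms and flows,
arXiv:2610.15720.

\bibitem[MT]{MT} I. Melbourne and D. Terhesiu, Renewal theorems and mixing for non
Markov flows with infinite measure,
{\it Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020).

\bibitem[PT]{PT} F. P\`ene and D. Terhesiu, Strong mixing for the periodic Lorentz
gas flow with infinite horizon, arXiv:2302.04254.

\bibitem[Ry]{Ry} M. Rychlik, Bounded variation and invariant measures,
{\it Studia Math.} 76 (1983).

\bibitem[St]{St} A. J. Stam, Renewal theory in $r$ dimensions,
{\it Compositio Math.} 21 (1969).

\bibitem[Zw]{Zw} R. Zweim\"uller, Ergodic structure and invariant densities of
non-Markovian interval maps with indifferent fixed points,
{\it Nonlinearity} 11 (1998).

\end{thebibliography}
\end{document}
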